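\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage, charter}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}

\title{\textbf{A Threshold of $k(1-m^{-1/k})$ for Approximating\\ Vertex Cover in Hypergraphs}\\[1ex]}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We study minimum vertex cover in $k$-uniform hypergraphs with $m$ hyperedges, that is, {\em set cover} with $m$ elements of frequency $k$, where $k$ may grow with $m$. Rounding the linear relaxation gives the factor $k(1-m^{-1/k})+1$, which interpolates between the classical factors $k$ and $\ln m$. We prove that this is optimal up to a factor $1+o(1)$ for every rate of growth of $k$, unless P${}={}$NP. In particular, the factor $(1-\eps)k$ is NP-hard throughout the range $k=o(\log m)$, and for $k=(\ln m)/\lambda$ the threshold is $(1-e^{-\lambda})k$. Under randomized reductions, we obtain the corresponding threshold $k(1-\Delta^{-1/k})$ for hypergraphs of large constant rank $k$ and maximum degree $\Delta$. The proofs do not use the unique games conjecture.
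\end{abstract}

\sloppy
\small

\section{Introduction}

In the \emph{$k$-uniform Vertex Cover problem} we are given $m$ sets of size $k$, the hyperedges, and look for the fewest vertices that meet all of them. Exchanging vertices and hyperedges gives the Set Cover problem with $m$ elements, each lying in $k$ sets. The maximum degree $\Delta\le m$ then becomes the largest set size. There are two classical approximation factors, $k$~\cite{Hoc82} and $1+\ln\Delta$~\cite{J74,L75}. Krivelevich~\cite{K97} showed that the two parameters can be exploited together, and Saket and Sviridenko~\cite{SS12} obtained the factor $(k-1)(1-\Delta^{-1/(k-1)})+1$. When $k=\Theta(\log \Delta)$, this beats both classical bounds by a constant factor. For fixed $k$, semidefinite programming improves the factor $k$ in a lower order term~\cite{H02}, and Cardinal, Karpinski, Schmied and Viehmann~\cite{CKSV10} improve it by a constant on dense and subdense regular hypergraphs.\\

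Matching lower bounds are known at the two ends of the range. For constant $k$, Dinur, Guruswami, Khot and Regev~\cite{DGKR05} proved NP-hardness of the factor $k-1-\eps$, and Khot and Regev~\cite{KR08} obtained $k-\eps$ from the unique games conjecture. Karthik and Minzer~\cite{KM26} recently proved NP-hardness of $k-\eps$ for all constant $k\ge4$, and the conjecture itself is proved in the preprint~\cite{O26}. For unrestricted $k$, Feige~\cite{F98} ruled out the factor $(1-\eps)\ln m$ unless NP has slightly superpolynomial algorithms. Moshkovitz~\cite{M15} and Dinur and Steurer~\cite{DS14} turned this into NP-hardness, and Trevisan~\cite{T01} gave a version for constant $\Delta$.

Much less is known in between, and the results for constant $k$ do not apply when $k$ grows like a power of $\log m$. For $k$ up to a small power of $\log m$, the factor $\lfloor k/2\rfloor-\eps$ is hard unless NP has quasi-polynomial algorithms~\cite{DGKR05}. For $k=\Theta(\log\Delta)$, Saket and Sviridenko~\cite{SS12} gave an integrality gap that essentially matches their algorithm, but a hardness factor of only $\Omega(\log\Delta/(\log\log\Delta)^2)$. To our knowledge, even the order of magnitude of the threshold was open in this range. We determine the threshold, with its leading constant, for all growing $k$.

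\subsection{Definitions}

We write $[n]=\{1,\dots,n\}$, denote by $\tau(H)$ the minimum size of a vertex cover of $H$, and set
$$
\rho(k,m):=k\,(1-m^{-1/k}).
$$
Note that $(1-1/e)\min\{k,\ln m\}\le\rho(k,m)\le\min\{k,\ln m\}$. The distribution $\mu_p$ on subsets of a finite set includes each element independently with probability $p$.

Throughout, $\varphi$ is a 3SAT formula of size $N\ge2$. A \emph{test} for $\varphi$ consists of a finite set $V$ of vertices, nonnegative weights $w$ on $V$, and a random subset $Q\subseteq V$, whose outcomes we think of as hyperedges. The test is \emph{complete} if, whenever $\varphi$ is satisfiable, some set of weight at most $1$ meets every outcome of $Q$. It is a \emph{$(k,g,\gamma)$-test} if it is complete, $1\le|Q|\le k$ always holds, and, whenever $\varphi$ is unsatisfiable,
$$
\Pr[Q\cap F=\emptyset]\ge\gamma\qquad\text{for every $F\subseteq V$ with $w(F)<g$.}
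$$
The test has \emph{seed length} $\ell$ if $Q$ is a function of $\ell$ uniform bits.

\subsection{Our Results}

Our main result is the following reduction.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are a constant $C$ and a deterministic algorithm with the following property. Given $\varphi$ and integers $k\ge C$ and $m\ge N^C$, it outputs in time polynomial in $km$ a $k$-uniform hypergraph $H$ with $m$ hyperedges and a number $\tau_0>0$ such that
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $\tau(H)\le\tau_0$;
\item otherwise, $\tau(H)\ge(1-\eps)\rho(k,m)\,\tau_0$.
\end{enumerate}
\end{theorem}

Together with the known algorithm, which we recall in Section~\ref{sec:alg}, this gives the threshold.

\begin{corollary}
Let $k=k(m)$ be polynomially bounded, computable in time polynomial in $m$, and tending to infinity. On $k$-uniform hypergraphs with $m$ hyperedges, Vertex Cover is approximable in polynomial time within $(1+o(1))\rho(k,m)$, and is NP-hard to approximate within $(1-\eps)\rho(k,m)$ for every $\eps>0$.
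\end{corollary}

Thus the threshold is $(1+o(1))k$ for $k=o(\log m)$, and $(1-e^{-\lambda}+o(1))k$ for $k\sim(\ln m)/\lambda$. The factor $(1-\eps)\ln m$ is NP-hard already for frequency $O(\eps^{-1}\log m)$, and no smaller order of frequency would do. This strengthens~\cite{M15,DS14}, with a proof that needs no two-query PCP of subconstant error. We also treat bounded degree.

\begin{theorem}\label{thm:degree}
For every $\eps>0$ there is a constant $C$ such that for all fixed $k,\Delta\ge C$, unless $\mathrm{NP}=\mathrm{ZPP}$, Vertex Cover in $k$-uniform hypergraphs of maximum degree at most $\Delta$ has no polynomial-time approximation within $(1-\eps)\rho(k,\Delta)$.
\end{theorem}

Roughly $|V|/\gamma$ outcomes of a $(k,g,\gamma)$-test suffice to force covers of weight $g$. So we need a test with $g\approx(1-e^{-\lambda})k$ and $\gamma\approx e^{-\lambda k}$, on $e^{o(k)}N^{O(1)}$ vertices. In Section~\ref{sec:block} we build a gadget of constant size that achieves the exponent $\lambda$, provided that a few of its coordinates may be left uncovered. In Section~\ref{sec:test} we use a second PCP to cover these coordinates cheaply, and obtain a test for every large $k$. In Section~\ref{sec:lb} we reduce the number of vertices by a product construction, derandomize, and prove both theorems.

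\section{Approximating Vertex Cover by Rounding}\label{sec:alg}

The following bound is known~\cite{K97,SS12}. We include the short argument, because it explains the shape of $\rho$.

\begin{theorem}
Vertex Cover in $k$-uniform hypergraphs is approximable in polynomial time within $\rho(k,\Delta)+1\le\rho(k,m)+1$.
\end{theorem}
\begin{proof}
Let $x$ be an optimal fractional cover and $\rho=\rho(k,\Delta)$. Select each vertex $v$ independently with probability $\min\{1,\rho x_v\}$. By the inequality of arithmetic and geometric means, a hyperedge is missed with probability at most $(1-\rho/k)^k=1/\Delta$. Add one vertex from each missed hyperedge. The expected size of the cover is at most $\rho\tau(H)+m/\Delta\le(\rho+1)\tau(H)$. Conditional expectations make the algorithm deterministic.
\end{proof}

\section{Blocks with Optimal Soundness}\label{sec:block}

In this section $0<\eta\le1/10$ is a rational constant. Given distributions $P_0,P_1$ on $\Omega^b$ and a set $S\subseteq[r]$, an \emph{$S$-block} is a random $b\times r$ matrix with independent columns, where column $s$ has law $P_1$ if $s\in S$ and law $P_0$ otherwise.

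\begin{theorem}\label{thm:block}
Fix $\delta\in(0,1)$ and an integer $A\ge1$. For every sufficiently large constant $r$ and $b=Ar$, one can construct from $\varphi$ in polynomial time a probability space $(\Omega,\mu)$ and distributions $P_0,P_1$ on $\Omega^b$ such that the following hold.
\begin{enumerate}
\item If $\varphi$ is satisfiable, there is $\Omega_0\subseteq\Omega$ with $\mu(\Omega_0)\le(1+\eta)/b$ such that every outcome of $P_0$ has an entry in $\Omega_0$.
\item Otherwise, for every $I\subseteq\Omega^r$ with $\mu^r(I)\ge\delta$ there is $S\subseteq[r]$ with $|S|\le r/A$ such that all rows of an $S$-block lie in $I$ with probability at least
$(\eta/480)^r\,\delta^{b/(1-\eta)}$.
\end{enumerate}
\end{theorem}

For large $A$, the last bound is close on the exponential scale to $\delta^b$, the value for independent rows.

We use the PCP theorem with parallel repetition~\cite{ALMSS98,AS98,R98}. For every constant $\beta>0$, it reduces $\varphi$ in polynomial time to a bipartite multigraph whose edges $uv$ carry maps $\pi_{uv}:\Sigma_1\to\Sigma_2$ between alphabets of constant size. A labeling satisfies $uv$ if $\pi_{uv}$ maps the label of $u$ to that of $v$. If $\varphi$ is satisfiable, some labeling satisfies all edges. Otherwise none satisfies more than a $\beta$ fraction of them. The first lemma is a version of Feige's reduction~\cite{F98}.

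\begin{lemma}\label{lem:feige}
For every constant $t_0\ge1$ one can construct in polynomial time a complete test $(Z,w,Q)$, in which $w(Z)$ and $|Q|$ are bounded by constants, with the following property. If $\varphi$ is unsatisfiable and $h:Z\to[0,1]$ has $t:=\sum_z w(z)(1-h(z))\le t_0$, then
$$
\E\prod_{z\in Q}h(z)\ge\frac{\eta}{10}\,e^{-(1+\eta)t}.
$$
\end{lemma}
\begin{proof}
Let $J=1+\lceil2/\eta\rceil$, $l=2Jt_0$ and $\beta=\eta/(10J^2l^2)$. Let $Z$ consist of the pairs $(u,a)$ with $u$ a left vertex and $a\in\Sigma_1$. The weight of $(u,a)$ is the fraction of edges incident with $u$, so $w(Z)=|\Sigma_1|$. Pick a right vertex $v$ with probability proportional to its degree, and $J$ independent edges $u_iv$ with maps $\pi_i$. Pick a uniformly random function $\iota:\Sigma_2\to[J]$, and let
$$
Q=\{(u_i,a): i\in[J],\ \iota(\pi_i(a))=i\}.
$$
A satisfying labeling, viewed as a subset of $Z$, has weight $1$ and always meets $Q$.

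Suppose that $\varphi$ is unsatisfiable. Let $B$ contain each $z$ independently with probability $1-h(z)$, and put $B_u=\{a:(u,a)\in B\}$. We must bound $\Pr[Q\cap B=\emptyset]$ from below. Since $\E\sum_i|B_{u_i}|=Jt$, Markov's inequality shows that
\begin{equation}\label{eq:lists}
\textstyle\sum_i|B_{u_i}|\le(1+\eta/4)Jt\le l
\end{equation}
with probability at least $\eta/5$.

For fixed $B$, label each $u$ by a random element of $B_u$. Label each $v$ by $\pi_{u'v}(a')$, for a random edge $u'v$ and an independent random $a'\in B_{u'}$. (Use arbitrary labels when these sets are empty.) By soundness, for $i\ne i'$ the probability that $B_{u_i}$ and $B_{u_{i'}}$ both have size at most $l$ and have intersecting projections is at most $l^2\beta$. Hence, with probability at least $\eta/10$, (\ref{eq:lists}) holds and the sets $\pi_i(B_{u_i})$ are pairwise disjoint. In that case $\iota$ has to avoid a single value on each element of their union. It does so with probability at least $(1-1/J)^{(1+\eta/4)Jt}\ge e^{-(1+\eta)t}$.
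\end{proof}

We now define the objects of Theorem~\ref{thm:block}. Let $L=A\ln(480\,\delta^{-2A}/\eta)$, apply Lemma~\ref{lem:feige} with $t_0=L+2$, and put $R=w(Z)$. Let $\Omega=Z\cup\{*\}$, with $\mu(z)=(1+\eta)w(z)/b$ for $z\in Z$ and the remaining mass on $*$. To \emph{place} a sequence $z_1,\dots,z_n$ means to put its terms in $n$ distinct uniformly random positions of $[b]$, and $*$ in all other positions. The distribution $P_0$ places the elements of $Q$, so the first assertion of the theorem holds. The distribution $P_1$ is the uniform mixture of
\begin{enumerate}
\item[(i)] the product measure $\mu^b$;
\item[(ii)] the tuple $(*,\dots,*)$;
\item[(iii)] the placement of $M$ copies of one element $z$ drawn from $w/R$.
\end{enumerate}
The constant $M$ is chosen in the next proof and does not depend on $b$. For $f\ge0$ we write $\|f\|=(\E_\mu f^{1-\eta})^{1/(1-\eta)}$.

\begin{lemma}\label{lem:column}
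If $\varphi$ is unsatisfiable and $b$ is large enough, then all $f_1,\dots,f_b:\Omega\to[0,\infty)$ satisfy
$$
\E_{P_0}\prod_j f_j(\omega_j)+e^{-L}\,\E_{P_1}\prod_j f_j(\omega_j)\ \ge\ \frac{\eta}{120}\prod_j\|f_j\|.
$$
\end{lemma}
\begin{proof}
We may assume that $\|f_j\|=1$ for all $j$. We may also assume that $\prod_jf_j(\omega_j)$ has mean less than $e^L$ under each of (i)--(iii), since otherwise the left side is at least $1/3$.

\emph{Truncation.} Let $\psi(x)=x-1-(x^{1-\eta}-1)/(1-\eta)\ge0$. Then $\E\psi(f_j)=\E f_j-1$, and (i) gives $\sum_j\E\psi(f_j)\le\prod_j\E f_j<e^L$. Choose $K\ge1$, depending only on $\eta$ and $L$, with $x^{1-\eta}\le\psi(x)/(4e^L)$ for all $x\ge K$. Let $\bar f_j=\min\{f_j,K\}$. Then $\sum_j(1-\E\bar f_j^{1-\eta})\le1/4$. It follows that $\prod_j\E\bar f_j\ge\prod_j\|\bar f_j\|\ge1/2$, and that $\E\bar f_j\ge1/2$ for each $j$. For large $b$ we have $K\mu(Z)\le1/4$, and so $\bar f_j(*)\ge1/4$. Define
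$$
h_j=\frac{\bar f_j}{\bar f_j(*)}\le4K,\quad h=\frac1b\sum_jh_j,\quad \Pi=\prod_j\bar f_j(*),\quad u=(1+\eta)\sum_{z\in Z}w(z)(1-h(z)).
$$
Since $\E\bar f_j=\bar f_j(*)\bigl(1+\sum_{z\in Z}\mu(z)(h_j(z)-1)\bigr)$, we get $1/2\le\Pi e^{-u}$. Also $\Pi<e^L$ by (ii). Thus
\begin{equation}\label{eq:Pi}
\Pi\ge e^u/2,\qquad -8KR\le u\le L+1.
\end{equation}
When a fixed sequence $z_1,\dots,z_n$ is placed, comparing distinct positions with independent positions gives
\begin{equation}\label{eq:place}
\E\prod_jf_j(\omega_j)\ge\Pi\Bigl(\prod_{i\le n}h(z_i)-\frac{n^2(4K)^n}{b}\Bigr).
\end{equation}

\emph{The function $h$ barely exceeds $1$.} Choose $M$ with $(2+2e^{L+8KR})^{1/M}\le1+1/(2R)$. For large $b$, (iii), (\ref{eq:Pi}) and (\ref{eq:place}) give $\E_zh(z)^M\le1+2e^{L+8KR}$, where $z\sim w/R$. By Jensen's inequality, $\E_z\max\{h(z),1\}\le1+1/(2R)$. Consequently $t=\sum_zw(z)(1-\min\{h(z),1\})$ satisfies $(1+\eta)t\le u+1\le L+2$.

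\emph{Conclusion.} Lemma~\ref{lem:feige}, applied to $\min\{h,1\}$, gives $\E\prod_{z\in Q}h(z)\ge(\eta/10)e^{-u-1}$. As $|Q|$ is bounded and $u\le L+1$, the error term in (\ref{eq:place}) is at most half of this quantity for large $b$. By (\ref{eq:Pi}), the expectation under $P_0$ is at least $\eta/(40e)\ge\eta/120$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Lemma~\ref{lem:column} tensorizes in the same way as a reverse hypercontractive inequality (compare~\cite{MOS13}). Let $\mathcal M=P_0+e^{-L}P_1$, and let $F_1,\dots,F_b\ge0$ be functions on $\Omega^r$. Fix the first $r-1$ columns and apply the lemma to the last one. This replaces $F_j$ by the function $\omega'\mapsto\|F_j(\omega',\cdot)\|$ on $\Omega^{r-1}$, which has the same norm as $F_j$. By induction, the integral of $\prod_jF_j(\text{row }j)$ against $\mathcal M^{\otimes r}$ is at least $(\eta/120)^r\prod_j\|F_j\|$. Taking every $F_j$ to be the indicator of $I$, we obtain
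$$
\sum_{S\subseteq[r]}e^{-L|S|}\Pr[\text{all rows of an $S$-block lie in $I$}]\ge(\eta/120)^r\delta^{b/(1-\eta)}.
$$
The terms with $|S|>r/A$ add up to at most $2^re^{-Lr/A}=(\eta/240)^r\delta^{2b}$, which is at most half of the right side. One of the remaining at most $2^r$ terms gives the claimed bound.
\end{proof}

\section{A Randomized Test for Large Hyperedges}\label{sec:test}

We now construct a test with the desired gap and soundness. Its size is still exponential in a power of $k$.

\begin{theorem}\label{thm:test}
There is an absolute integer constant $C_0\ge1$ such that for all $\eps,\lambda>0$ there is a constant $C$ with the following property. Given $\varphi$ and $k\ge C$, one can construct in time $N^C\exp(k^{C_0})$ a
$$
\bigl(k,\ (1-\eps)(1-e^{-\lambda})k,\ e^{-(\lambda+\eps)k}\bigr)\text{-test}
$$
of total weight at most $Ck$ and seed length at most $C\log N+k^{C_0}$.
\end{theorem}

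The source of hardness is the low-error PCP theorem of Raz and Safra~\cite{RS97} and Arora and Sudan~\cite{AS03}. See also~\cite{DFKRS11}, and~\cite[Section 1]{DHK15} for this formulation.

\begin{theorem}\label{thm:pcp}
There are absolute constants $D\ge1$ and $\beta_0>0$ such that, given $\varphi$ and $2^{-(\log N)^{\beta_0}}\le\beta\le1/2$, one can construct in polynomial time a list of constraints on $D$ variables each, over an alphabet $\Gamma$ of size $\beta^{-O(1)}$. If $\varphi$ is satisfiable, some assignment satisfies all constraints. Otherwise none satisfies more than a $\beta$ fraction of them.
\end{theorem}

We write $x_1(c),\dots,x_D(c)$ for the variables of a constraint $c$, and $\Sigma_c\subseteq\Gamma^D$ for its set of satisfying tuples. Probabilities over $c$ refer to a uniformly random constraint.

\subsection{Outline}

Vertices encode labels by biased long codes, as in~\cite{DS05,DGKR05}. The test picks a constraint $c$ and covers $\Sigma_c$ by random sets, called \emph{cells}, arranged in groups of $r$. Each group receives a block from Theorem~\ref{thm:block}, with one column for each cell. The rows of the blocks are the \emph{main} vertices, and they make up almost all of the hyperedge.

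To avoid a given set $F$, the test has to replace a few cells and to draw a few columns from $P_1$. The labels in these \emph{bad} cells are then no longer covered by main vertices. We cover them by two further kinds of vertices, which are so heavy that $F$ can contain only a small fraction of them. \emph{Patch} vertices can cover all labels outside a short list determined by $F$. The list is covered by \emph{variable} vertices, and this is where the soundness of the PCP is used.

The test does not know $F$, and can afford to guess only $O(\eta k)$ bits about it. Naming the labels of the list would cost an extra factor $\log k$. The lemmas below show that random sets do the job without such names.

\subsection{Lemmas on random sets}

Let $\Sigma$ be a finite set, $p\le1/2$, and $\cD\subseteq2^\Sigma$ with $\mu_p(\cD)\le1/64$. The \emph{list} of $\cD$ is
$$
T(\cD)=\bigl\{a\in\Sigma:\ \Pr_{Y\sim\mu_p}[Y\in\cD\mid a\in Y]>1/16\bigr\}.
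$$
We expand the indicator of $\cD$ in the orthonormal basis $\phi_S=\prod_{a\in S}\phi_a$, where $\phi_a(Y)=(1_{a\in Y}-p)/\sqrt{p(1-p)}$, and denote the coefficients by $\hat\cD(S)$. In particular,
\begin{equation}\label{eq:level1}
\hat\cD(\{a\})=\sqrt{p/(1-p)}\,\bigl(\Pr[Y\in\cD\mid a\in Y]-\mu_p(\cD)\bigr).
\end{equation}

\begin{lemma}\label{lem:list}
We have $|T(\cD)|\le8/p$. Moreover, if $S\subseteq\Sigma\setminus T(\cD)$ and $|S|\le n\le1/(2p)$, then with probability at least $(np/6)^n$, $n$ independent samples from $\mu_p$ all lie outside $\cD$ and together cover $S$.
\end{lemma}
\begin{proof}
By (\ref{eq:level1}) and Parseval's identity, $|T(\cD)|\,p\,(3/64)^2\le1/64$, which gives the first claim.

For the second, draw the sets one by one. We maintain that when $i$ sets remain to be drawn, at most $i$ elements of $S$ are uncovered. If fewer than $i$ are uncovered, we only need the next set to lie outside $\cD$, which has probability at least $1/2\ge ip/2$. If exactly $i$ are uncovered, the next set lies outside $\cD$ and contains one of them with probability at least $\frac{15}{16}ip-\frac12i^2p^2\ge ip/2$. All steps succeed with probability at least $n!\,(p/2)^n\ge(np/6)^n$.
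\end{proof}

Let $U\subseteq\Sigma$ and $0<\sigma\le p$. A \emph{$(\sigma,p)$-completion} of $K\subseteq U$ is a random set $Y\supseteq K$. It contains each element of $U\setminus K$ with probability $(p-\sigma)/(1-\sigma)$ and each element of $\Sigma\setminus U$ with probability $p$, all independently. If $K\sim\mu_\sigma$ on $U$, then $Y\sim\mu_p$ on $\Sigma$. We call $K$ \emph{stuck} if $\Pr[Y\in\cD\mid K]>1/2$. The point of the next lemma is the exponent $2$: it makes repeated halving of stuck sets a subcritical process.

\begin{lemma}\label{lem:stuck}
If $U\cap T(\cD)=\emptyset$, then $K\sim\mu_\sigma$ on $U$ is stuck with probability at most $8000\,(\sigma/p)^2$.
\end{lemma}
\begin{proof}
Let $\chi_S$ be the orthonormal basis for $\mu_\sigma$, and $\theta^2=\frac{\sigma(1-p)}{p(1-\sigma)}\le\sigma/p$ with $\theta>0$. Then $\E[\phi_S(Y)\mid K]$ equals $\theta^{|S|}\chi_S(K)$ if $S\subseteq U$, and $0$ otherwise. So
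$$
\Pr[Y\in\cD\mid K]=\mu_p(\cD)+W_1+W_2,
$$
where $W_1$ collects the terms with $|S|=1$ and $W_2$ those with $|S|\ge2$. By Parseval's identity, $\E W_1^2\le\sigma/p$ and $\E W_2^2\le(\sigma/p)^2$. Thus $\Pr[W_2\ge1/5]\le25(\sigma/p)^2$. By (\ref{eq:level1}),
$$
W_1=\sum_{a\in U}\frac{\Pr[Y\in\cD\mid a\in Y]-\mu_p(\cD)}{1-\sigma}\,(1_{a\in K}-\sigma).
$$
The summands are independent and centered, and are at most $1/8$ in absolute value because $a\notin T(\cD)$. Bennett's inequality~\cite{B62} bounds the probability that a sum of independent centered variables, each at most $x$ and with total variance at most $v$, reaches $t$ by $(ev/(xt))^{t/x}$. Hence $\Pr[W_1\ge1/4]\le(32e\sigma/p)^2$. The lemma follows, since $1/64+1/4+1/5<1/2$ and $(32e)^2+25<8000$.
\end{proof}

\begin{lemma}\label{lem:grid}
For all $\alpha,\xi>0$ there is an integer $M$ such that the following holds for all large $r$. Let $\mathcal X$ be any finite probability space, and let $\mathcal G\subseteq\mathcal X^r$ have measure at least $\alpha$. Draw independent samples $X_s^y$ from $\mathcal X$, for $s\in[r]$ and $y\in\mathbb Z_M$. With probability at least $1-\xi$, some $y\in\mathbb Z_M^r$ with at most $\xi r$ nonzero coordinates satisfies $(X_1^{y_1},\dots,X_r^{y_r})\in\mathcal G$.
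\end{lemma}
\begin{proof}
Call $y\in\mathbb Z_M^r$ good if its tuple lies in $\mathcal G$. The cosets of the subgroup generated by $(1,\dots,1)$ partition $\mathbb Z_M^r$, and the $M$ tuples of one coset are independent. So the fraction of good points is an average of random variables of mean at least $\alpha$ and variance at most $1/M$. For large $M$, it is at least $\alpha/2$ with probability at least $1-\xi/2$. In that case, by the bounded differences inequality~\cite{McD89}, all but a $\xi/2$ fraction of the points are within Hamming distance $O_{\alpha,\xi}(\sqrt r)\le\xi r$ of a good point. The law of the set of good points is invariant under translation, so the origin fails with probability at most $\xi$.
\end{proof}

The last lemma is a standard generator for combinatorial rectangles (compare~\cite{EGLNV98}).

\begin{lemma}\label{lem:pool}
For $0<\beta<1$, one can generate $n$ strings in $\{0,1\}^\ell$ from $O(\ell+n\log(2n/\beta))$ random bits so that, for all sets $S_1,\dots,S_n$ of densities $d_1,\dots,d_n$, the $i$th string lies in $S_i$ for every $i$ with probability at least $\prod_id_i-\beta$.
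\end{lemma}
\begin{proof}
Draw a pool of $\Theta((n/\beta)^2)$ pairwise independent uniform strings, and let each output be an independent uniform member of the pool. The density of $S_i$ in the pool differs from $d_i$ by at most $\beta/n$ in expectation.
\end{proof}

\subsection{The sampling procedure}

Let $\delta=e^{-\lambda}$. Let $\eta\le1/10$ be small in terms of $\eps$ and $\lambda$, and let $0<\alpha\le\eta\delta/2$ be rational. We will choose constants $G,\xi,M,A,r$, in this order, and $k$ is large in terms of all of them. Put $b=Ar$, let $q$ be the largest integer with $(1+2\eta)qb\le k$, and put $\kappa=qb$. Define
$$
p=\frac{1+\eta}{qr},\qquad p_1=\frac{\eta\alpha}{256D\kappa},\qquad p_2=DGp_1,
$$
$$
n_0=\Bigl\lceil\frac{p}{p_2\sqrt\xi}\Bigr\rceil,\qquad n_1=\Bigl\lceil\frac8{p_2}\Bigr\rceil,\qquad n_2=\Bigl\lfloor\frac{2\cdot10^5\sqrt\xi}{p_2}\Bigr\rfloor.
$$
Since $1/p_2=256\kappa/(\eta\alpha G)$, the following choices are possible.
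\begin{itemize}
\item The integer $G\ge18$ is so large that $Dn_1\ln(DG)\le\eta\kappa$. Note that $8/(DG)\le n_1p_1\le1/2$. Let $(Z',w',Q')$ be the test of Lemma~\ref{lem:feige} with $t_0=G$, and let $R'$ be a constant bound on $|Q'|$. If $\varphi$ is unsatisfiable, $Q'$ avoids any set of weight at most $G$ with probability at least $\gamma':=(\eta/10)e^{-2G}$.
\item The number $\xi\in(0,1)$ is so small that $n_2\max\{R',\ln(8/\gamma')\}\le\eta\kappa$.
\item The integer $M$ is given by Lemma~\ref{lem:grid} for $\alpha$ and $\xi$.
\item The integer $A\ge\max\{G,1/\xi\}$ satisfies $\ln(1920M/\eta)\le\eta A$. Then $p\ge p_2$.
\item The integer $r$ is large enough for Lemma~\ref{lem:grid}, and for Theorem~\ref{thm:block} with $(1-\eta)\delta$ in place of $\delta$. Let $(\Omega,\mu)$, $P_0$ and $P_1$ be given by that theorem.
\end{itemize}
Pad $\varphi$ so that $N\ge2^k$. This is harmless for the bounds in Theorem~\ref{thm:test}. We may then apply Theorem~\ref{thm:pcp} with $\beta=(\alpha/4)(8D/p_1)^{-D}=\Theta(k^{-D})$. For large $k$ we have $|\Sigma_c|\le k^{O(1)}$, with an absolute constant in the exponent.

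The test has three kinds of vertices.
\begin{itemize}
\item \emph{Main vertices} $(c,\mathbf X,\omega)$, where $\mathbf X=(X_1,\dots,X_r)$ is a tuple of subsets of $\Sigma_c$ and $\omega\in\Omega^r$. The weight is $\kappa\Pr[c]\,\mu_p^r(\mathbf X)\,\mu^r(\omega)$.
\item \emph{Patch vertices} $(c,Y,z)$, where $Y\subseteq\Sigma_c$ and $z\in Z'$. The weight is $\frac{\eta}{p_2}\Pr[c]\,\mu_{p_2}(Y)\,w'(z)$.
\item \emph{Variable vertices} $(i,x,B)$, where $i\in[D]$, $x$ is a variable and $B\subseteq\Gamma$. The weight is $\frac{\eta}{Dp_1}\Pr_c[x_i(c)=x]\,\mu_{p_1}(B)$.
\end{itemize}
The total weight is $O(k)$.

The guess made by the test is a \emph{plan}. For each group $j\in[q]$, a plan either \emph{abandons} $j$, or specifies a point $y_j\in\mathbb Z_M^r$ and a set $S_j\subseteq[r]$. A pair $(j,s)\in[q]\times[r]$ is \emph{bad} if $j$ is abandoned, or $y_{j,s}\ne0$, or $s\in S_j$. For each bad pair, the plan also specifies $n_0$ full binary trees. The total number of leaves must be at most $n_2$. A node of depth $d$ in these trees is named by an element of $[n_0]\times\{0,1\}^d$. Listing the trees in preorder takes at most $2n_2$ bits, so the number of plans is at most $(4M)^{qr}4^{n_2}$. There is at least one plan, namely the one without bad pairs.\\

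\noindent\textbf{Procedure $Q$}
\begin{enumerate}
\item Pick $c$. For each $i\in[D]$, draw $n_1$ independent sets $B\sim\mu_{p_1}$ in $\Gamma$, and add the vertices $(i,x_i(c),B)$ to $Q$. Let $U$ be the set of $a\in\Sigma_c$ such that, for every $i$, none of the sets drawn for $i$ contains $a_i$.
\item Independently of these sets, draw the following.
\begin{enumerate}
\item Cells $X^0_{j,s}\subseteq\Sigma_c$, for $j\in[q]$ and $s\in[r]$, whose union is $\Sigma_c$ and such that $(X^0_{j,1},\dots,X^0_{j,r})\sim\mu_p^r$ for every $j$.
\item Independent spare cells $X^y_{j,s}\sim\mu_p$, for $y\in\mathbb Z_M\setminus\{0\}$.
\item For each $a\in\Sigma_c$, an independent uniform \emph{address} in $[n_0]\times\{0,1\}^{n_2}$.
\end{enumerate}
The \emph{core} of a node $\nu$ for the pair $(j,s)$ is the set of elements of $X^0_{j,s}\cap U$ whose address begins with $\nu$.
\item Pick a uniformly random plan.
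\item For each leaf of the plan, of depth $d$ say, draw a $(p/(n_02^d),\,p_2)$-completion $Y$ of its core.
\item For each leaf, with completion $Y$, draw a fresh copy of $Q'$ and add $(c,Y,z)$ to $Q$ for all $z\in Q'$. For each group $j$ that is not abandoned, let $\mathbf X_j=(X_{j,s}^{y_{j,s}})_{s\in[r]}$, draw a fresh $S_j$-block, and add $(c,\mathbf X_j,\omega)$ to $Q$ for each of its rows $\omega$.
\end{enumerate}

Step 2(a) is possible. A label should belong to some cell of group $j$ with probability $1-(1-p)^r$, which is at least $1/q$ for large $q$. We arrange these $q$ events so that they cover the sample space, draw the memberships conditionally on them, and treat different labels independently. Step 4 is well defined because $p/n_0\le p_2$. Finally,
$$
1\le|Q|\le\kappa+Dn_1+R'n_2\le(1+2\eta)\kappa\le k.
$$

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, some set of weight at most $1+5\eta$ meets every outcome of $Q$.
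\end{lemma}
\begin{proof}
Fix a satisfying assignment, and let $a_c\in\Sigma_c$ be its restriction to $c$. Let $\Omega_0$ be given by Theorem~\ref{thm:block}, and let $Z_0\subseteq Z'$ have weight at most $1$ and always meet $Q'$. Select
\begin{itemize}
\item the main vertices with $a_c\in X_s$ and $\omega_s\in\Omega_0$ for some $s$;
\item the patch vertices with $a_c\in Y$ and $z\in Z_0$;
\item the variable vertices for which $B$ contains the value of $x$.
\end{itemize}
Their weight is at most $\kappa rp(1+\eta)/b+2\eta=(1+\eta)^2+2\eta\le1+5\eta$.

In any run of the procedure, $a_c$ lies in some cell $X^0_{j,s}$. If $(j,s)$ is not bad, this cell is an entry of $\mathbf X_j$ and column $s$ of the block is drawn from $P_0$. Then $Q$ contains a selected main vertex. If $a_c\notin U$, then $Q$ contains a selected variable vertex. In the remaining case $a_c$ lies in the core of a leaf, hence in its completion, and $Q$ contains a selected patch vertex.
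\end{proof}

\begin{lemma}\label{lem:sound}
If $\varphi$ is unsatisfiable and $F$ has weight less than $(1-\delta)\kappa$, then
$$
\Pr[Q\cap F=\emptyset]\ge\frac\alpha8\,e^{-3\eta\kappa}\bigl((1-\eta)\delta\bigr)^{\kappa/(1-\eta)}.
$$
\end{lemma}
\begin{proof}
\emph{Good constraints.} Call $(c,\mathbf X)$ \emph{free} if $\mu^r\{\omega:(c,\mathbf X,\omega)\notin F\}\ge(1-\eta)\delta$. A random pair is free with probability at least $\eta\delta\ge2\alpha$. So with probability at least $\alpha$ over $c$,
\begin{enumerate}
\item[(a)] the tuples $\mathbf X$ for which $(c,\mathbf X)$ is free have measure at least $\alpha$.
\end{enumerate}
Let $\cD_{i,x}=\{B:(i,x,B)\in F\}$, and let $\cD_c$ be the family of those $Y$ for which $\{z:(c,Y,z)\in F\}$ has $w'$-weight more than $G$. Since $F$ has weight less than $\kappa$,
$$
\E_c\sum_i\mu_{p_1}(\cD_{i,x_i(c)})\le\frac{Dp_1\kappa}{\eta}=\frac{\alpha}{256},\qquad
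\E_c\,\mu_{p_2}(\cD_c)\le\frac{p_2\kappa}{\eta G}=\frac\alpha{256}.
$$
Hence, except with probability $\alpha/2$,
\begin{enumerate}
\item[(b)] $\mu_{p_2}(\cD_c)\le1/64$, and $\mu_{p_1}(\cD_{i,x_i(c)})\le1/64$ for all $i$.
\end{enumerate}
Let $T_{i,x}=T(\cD_{i,x})$ if $\mu_{p_1}(\cD_{i,x})\le1/64$, and $T_{i,x}=\emptyset$ otherwise. Assign to each variable $x$ a random element of $\bigcup_iT_{i,x}$, if there is one. By Lemma~\ref{lem:list}, this union has at most $8D/p_1$ elements. A constraint for which $\Sigma_c$ meets $\prod_iT_{i,x_i(c)}$ is therefore satisfied with probability at least $(8D/p_1)^{-D}$. By the choice of $\beta$, except with probability $\alpha/4$,
\begin{enumerate}
\item[(c)] every $a\in\Sigma_c$ has a coordinate $i$ with $a_i\notin T_{i,x_i(c)}$.
\end{enumerate}
So (a)--(c) hold with probability at least $\alpha/4$. Fix such a constraint $c$.

\emph{Step 1.} For each $i$, the set $\{a_i:a\in T(\cD_c)\}\setminus T_{i,x_i(c)}$ has at most $8/p_2\le n_1$ elements. By Lemma~\ref{lem:list}, with probability at least $(DG)^{-Dn_1}\ge e^{-\eta\kappa}$, each of these $D$ sets is covered by the sets drawn for its index, and no variable vertex of $Q$ lies in $F$. Condition on such an outcome. By (c), $U\cap T(\cD_c)=\emptyset$.

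\emph{Step 2.} Apply Lemma~\ref{lem:grid} and (a) to each group. By Markov's inequality, with probability at least $3/4$, all but $4\xi q$ groups $j$ have a point $y_j$ with at most $\xi r$ nonzero coordinates for which $(c,\mathbf X_j)$ is free.

The core of a node of depth $d$ has law $\mu_\sigma$ on $U$, with $\sigma=p/(n_02^d)$. Consider all nodes of depth at most $n_2$, for all $qr$ pairs, whether bad or not. By Lemma~\ref{lem:stuck}, the expected number of those whose core is stuck for $\cD_c$ is at most
$$
qr\sum_{d\ge0}n_02^d\cdot8000\Bigl(\frac{p}{n_02^dp_2}\Bigr)^2=\frac{16000\,qr\,p^2}{n_0p_2^2}\le\frac{32000\sqrt\xi}{p_2}.
$$
With probability at least $3/4$, their number is at most $128000\sqrt\xi/p_2$. Both events hold with probability at least $1/2$, and we condition on such an outcome.

\emph{Step 3.} We exhibit one suitable plan. Abandon the exceptional groups. For each other group, take the point $y_j$ found above, and the set $S_j$ that Theorem~\ref{thm:block} provides for $I_j=\{\omega:(c,\mathbf X_j,\omega)\notin F\}$. There are at most $4\xi qr+\xi qr+qr/A\le6\xi qr$ bad pairs. Since $n_0\le2p/(p_2\sqrt\xi)$, they have at most $24\sqrt\xi/p_2$ roots in total. Grow the trees by splitting a node exactly when its core is stuck. The number of leaves is the number of roots plus the number of split nodes, which is at most $n_2$. In particular the addresses are long enough, and we have a plan in which no leaf is stuck. It is picked with probability at least $(4M)^{-qr}4^{-n_2}$.

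\emph{Steps 4 and 5.} With probability at least $2^{-n_2}$, no completion lies in $\cD_c$. Given this, all patch vertices avoid $F$ with probability at least $\gamma'^{\,n_2}$. Independently, by Theorem~\ref{thm:block}, all main vertices avoid $F$ with probability at least $(\eta/480)^{qr}((1-\eta)\delta)^{\kappa/(1-\eta)}$.

It remains to multiply these bounds, using $(8/\gamma')^{n_2}\le e^{\eta\kappa}$ and $(1920M/\eta)^{qr}\le e^{\eta\kappa}$.
\end{proof}

\subsection{Assembling the pieces}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Divide all weights by $1+5\eta$, and let $\gamma=e^{-(\lambda+\eps)k}$. For large $k$ we have $\kappa\ge(1-3\eta)k$. If $\eta$ is small and $k$ is large, Lemmas~\ref{lem:complete} and~\ref{lem:sound} thus give a $(k,(1-\eps)(1-\delta)k,3\gamma)$-test. It has $N^{O(1)}\exp(k^{O(1)})$ vertices. Here and below, the exponent of $k$ is absolute, and that of $N$ depends on $\eps$ and $\lambda$.

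We still have to shorten the seed. Steps 1--4 together have $N^{O(1)}\exp(k^{O(1)})$ outcomes. Step 5 consists of at most $q+n_2\le k$ independent experiments, with $N^{O(1)}$ outcomes each. All probabilities are explicitly computable rationals. Round them to dyadic ones without creating new outcomes, changing the law of $Q$ by at most $\gamma$ in total variation. Then Steps 1--4, and each experiment of Step 5, use $O(\log N)+k^{O(1)}$ bits.

Once Steps 1--4 are fixed, the event $Q\cap F=\emptyset$ is a product event over the experiments of Step 5. We may therefore generate their seeds by Lemma~\ref{lem:pool}, losing at most another $\gamma$. This creates no new outcome of $Q$, so the test remains complete. The total seed length is $O(\log N)+k^{O(1)}$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

In this section we turn tests into hypergraphs. The first step is to remove the weights by duplicating vertices.

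\begin{lemma}\label{lem:unweight}
In Theorem~\ref{thm:test}, after increasing $C_0$ and $C$, we may assume that all vertices have the same weight $1/\tau_1$, with $\tau_1\ge1/\eps$.
\end{lemma}
\begin{proof}
Apply the theorem with $\eps'=\eps/3$, to get a $(k,g,\gamma)$-test on $n$ vertices. Let $\Lambda=\lceil n/\eps'\rceil$ and $\tau_1=\Lambda+n\le(1+\eps')\Lambda$. Replace each vertex $v$ by $\lfloor\Lambda w(v)\rfloor+1$ copies of weight $1/\tau_1$. The new test draws $Q$ and then an independent uniform copy of each of its vertices. It is complete, and the total weight increases by at most $1$.

Let $\varphi$ be unsatisfiable, and let $F$ have new weight less than $(1-2\eps')g$, so that $|F|<(1-\eps')g\Lambda$. Let $f(v)$ be the fraction of the copies of $v$ that lie in $F$, and let $F'$ contain each $v$ independently with probability $f(v)$. Then $\E w(F')\le|F|/\Lambda$, so $w(F')<g$ with probability at least $\eps'$. Hence the new test avoids $F$ with probability
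$$
\E\prod_{v\in Q}(1-f(v))=\Pr[Q\cap F'=\emptyset]\ge\eps'\gamma.
$$
Given $Q$, avoiding $F$ is a product event over the choices of copies. Rounding and Lemma~\ref{lem:pool} keep the seed length within $O(\log N)+k^{O(1)}$, at a total loss of $\eps'\gamma/2$. Finally, $\eps'\gamma/2\ge e^{-(\lambda+\eps)k}$ for large $k$.
\end{proof}

Next we need a hitting set for combinatorial rectangles (compare~\cite{LLSZ97}) in which the exponent of $1/\gamma$ is optimal.

\begin{lemma}\label{lem:hit}
Given $\ell$, $n$ and $0<\gamma\le1$, one can list at most $4^\ell(64/\gamma)^n$ tuples, in time polynomial in this bound, that meet every product $S_1\times\dots\times S_n$ of subsets of $\{0,1\}^\ell$ of density at least $\gamma$.
\end{lemma}
\begin{proof}
Identify $\{0,1\}^\ell$ with a field whose elements are $\zeta_1,\zeta_2,\dots$. For random $a\ne0$ and $a'$, consider the sequence $a\zeta_i+a'$. It runs through the whole field, and any two of its terms form a uniform pair of distinct elements. Let $d=\lceil1/\gamma\rceil$, and let $h_j$ be the least $h\ge0$ such that $S_j$ contains one of the first $2^hd$ terms. Chebyshev's inequality gives $\Pr[h_j>h]\le2^{-h}$, so $\E h_j\le2$. Hence $\sum_jh_j\le2n$ for some pair $(a,a')$.

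For every pair $(a,a')$ and every vector $(h_j)$ with sum at most $2n$, list all tuples whose $j$th entry is among the first $2^{h_j}d$ terms. There are at most $4^\ell\binom{3n}{n}4^nd^n\le4^\ell(64/\gamma)^n$ of them.
\end{proof}

We say that a hypergraph $H$ has \emph{gap $g$ at $\tau_0$} if $\tau(H)\le\tau_0$ when $\varphi$ is satisfiable, and $\tau(H)\ge g\tau_0$ otherwise. Until the final padding, hyperedges are nonempty but may have different sizes. The next lemma is a sparse form of the usual product of covering instances.

\begin{lemma}\label{lem:product}
Let $H$ have gap $g'$ at $\tau'$, and $m'$ hyperedges of size at most $k'$. Consider a $(k,g,\gamma)$-test of seed length $\ell$, on a set $V$ of vertices of weight $1/\tau_1$ each. One can construct a hypergraph on $V(H)\times V$ with gap $gg'$ at $\tau_1\tau'$ that has at most $m'4^\ell(64/\gamma)^{k'}$ hyperedges, each of size at most $kk'$.
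\end{lemma}
\begin{proof}
For each hyperedge $\{v_1,\dots,v_n\}$ of $H$ and each tuple of seeds $(\sigma_1,\dots,\sigma_n)$ from Lemma~\ref{lem:hit}, create the hyperedge $\bigcup_i\{v_i\}\times Q(\sigma_i)$. If $\varphi$ is satisfiable, the product of the two covers is a cover.

Otherwise, let $|F|<gg'\tau_1\tau'$. Fewer than $g'\tau'$ vertices $v$ of $H$ have $|F\cap(\{v\}\times V)|\ge g\tau_1$, so some hyperedge $\{v_1,\dots,v_n\}$ contains none of them. For each $i$, the seeds $\sigma$ for which $\{v_i\}\times Q(\sigma)$ avoids $F$ have density at least $\gamma$. By Lemma~\ref{lem:hit}, $F$ misses a hyperedge.
\end{proof}

Finally, we reduce to finitely many values of $\lambda$.

\begin{lemma}\label{lem:param}
Let $0<\eps\le1/10$. For all large $k$ and $m$, put $k'=\min\{k,\lfloor(\ln m)/\eps\rfloor\}$. There is $\lambda>0$, taken from a finite set depending only on $\eps$, such that
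$$
(1-e^{-\lambda})k'\ge(1-3\eps)\rho(k,m)\qquad\text{and}\qquad e^{(\lambda+\eps^2/2)k'}\le m^{1-\eps/2}.
$$
\end{lemma}
\begin{proof}
Let $\lambda^*=(\ln m)/k'\ge\eps$. If $k'<k$, then $\lambda^*\le2\eps$, and $\rho(k',m)\ge(1-\lambda^*/2)\ln m\ge(1-\eps)\rho(k,m)$. Let $\lambda$ be the largest multiple of $\eps^2$ not exceeding $\min\{(1-\eps)\lambda^*,\ln(1/\eps)\}$. Either $\lambda\ge(1-2\eps)\lambda^*$ or $e^{-\lambda}\le2\eps$. In both cases $1-e^{-\lambda}\ge(1-2\eps)(1-e^{-\lambda^*})$, by concavity in the first case. This proves the first inequality. The second follows from $\lambda+\eps^2/2\le(1-\eps/2)\lambda^*$.
\end{proof}

It suffices to prove both theorems for small $\eps$, with $O(\eps)$ in place of $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k'$ and $\lambda$ from Lemma~\ref{lem:param}, and $C_0$ from Lemma~\ref{lem:unweight}. Let
$$
t=C_0+1,\qquad k_1=\lfloor k'^{\,1/t}\rfloor,\qquad \eps_1=\eps^2/(8t).
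$$
Start from a single hyperedge on one vertex, which has gap $1$ at $1$. Apply Lemma~\ref{lem:product} $t$ times, using the tests of Lemma~\ref{lem:unweight} with size $k_1$ and error $\eps_1$. The first $t-1$ tests have parameter $\ln(1/\eps_1)$, and the last has parameter $\lambda$. If the constant $C$ in the theorem is large, then $k_1$ is large enough for these tests.

The resulting hyperedges have size at most $k_1^t\le k$. The gap is at least
$$
(1-\eps_1)^{2t}(1-e^{-\lambda})k_1^t\ge(1-\eps)(1-e^{-\lambda})k'\ge(1-4\eps)\rho(k,m),
$$
at some $\tau_0\ge1/\eps$. Each seed length is $O(\log N)+k_1^{t-1}$. In the $i$th application, the current hyperedges have size at most $k_1^{i-1}$. So the logarithm of the number of hyperedges is at most
$$
O(\log N+k_1^{t-1})+(\lambda+\eps_1)k_1^t\ \le\ O(\log N)+(\lambda+\eps^2/2)k'\ \le\ O(\log N)+(1-\eps/2)\ln m,
$$
where the implicit constants depend only on $\eps$. This is at most $\ln m$ when $m\ge N^C$ and $C$ is large. The number of vertices is $\exp(O(\log N+k_1^{t-1}))\le m$, and the construction takes time polynomial in $m$.

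To make the hypergraph $k$-uniform, add new vertices of degree one to the short hyperedges. This does not change the minimum size of a cover. To reach exactly $m$ hyperedges, add hyperedges on new vertices that all share one vertex. This increases the minimum by at most $1\le\eps\tau_0$.
\end{proof}

For bounded degree, we sample hyperedges at random, as in~\cite{T01}.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Apply Lemma~\ref{lem:param} with $\Delta$ in place of $m$, and take the test of Lemma~\ref{lem:unweight} with size $k'$, parameter $\lambda$ and error $\eps^2/2$. As $k'$ is a constant, this takes polynomial time. We get a $(k',g,\gamma)$-test with $g\ge(1-4\eps)\rho(k,\Delta)$ and $1/\gamma\le\Delta^{1-\eps/2}$. It has $n=O(k'\tau_1)$ vertices, where the implicit constant depends only on $\eps$.

Let $H$ consist of $m=\lceil(n+1)/\gamma\rceil$ independent outcomes of $Q$. If $\varphi$ is satisfiable, then $\tau(H)\le\tau_1$ always. Otherwise, a fixed set of size less than $g\tau_1$ is a cover with probability at most $e^{-n-1}$. By a union bound, $\tau(H)\ge g\tau_1$ with probability at least $1/2$.

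The number of vertices of degree more than $\Delta$ is at most $mk'/\Delta=O(k'^2\Delta^{-\eps/2}\tau_1)$. Since $k'\le(\ln\Delta)/\eps$, this is at most $\tau_1$ for large $\Delta$. Delete all hyperedges containing such a vertex, which lowers $\tau(H)$ by at most $\tau_1$, and pad the others to size $k$. The remaining gap is $g-1\ge(1-5\eps)\rho(k,\Delta)$. An approximation within a smaller factor would put 3SAT in coRP, and hence give $\mathrm{NP}=\mathrm{ZPP}$.
\end{proof}

\end{document}
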